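\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\sgn}{sgn}

\title{Counting Stable Matchings:\\ Two Attributes or Three Lists Are Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study stable matching markets with restricted preferences: the agents share a few lists, or rank one another by a few numerical attributes. Without restrictions, every finite poset is the rotation poset of some market, and counting stable matchings is therefore hard. It was not known whether this persists with two attributes, or with a constant number of lists on each side. We settle both questions by proving that:
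\begin{enumerate}
\item every finite poset is the rotation poset of a market of polynomial size with three lists on one side and two on the other, and these lists can be generated by two attributes;
\item with two lists on each side, the rotation poset has dimension at most two, so stable matchings can be counted and sampled in polynomial time; and
\item when agents rank by distance on a line, some posets do not occur, yet counting is \#P-complete.
\end{enumerate}
Universality and exact counting are thus classified for all parameters of the list, attribute and Euclidean models. In the list and attribute models, every hard case is also equivalent to \#BIS for approximate counting.
\end{abstract}

\section{Introduction}

In the model of Gale and Shapley~\cite{GS}, every worker and every firm may rank the other side in its own way. Actual preferences are often far more uniform. Participants follow one of a few published rankings, or weigh the same few qualities of a partner. Bhatnagar, Greenberg and Randall~\cite{BGR} introduced the \emph{list} and \emph{attribute} models to describe such markets, in order to study whether their stable matchings are easier to sample.

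The obstacle in general markets is structural. The stable matchings form a distributive lattice, whose elements are the closed sets of the rotation poset. Every finite poset is the rotation poset of a small instance~\cite{IL,GILS}, so counting stable matchings is as hard as counting the closed sets of an arbitrary poset. We call a model \emph{universal} if it realizes every finite poset.

Chebolu, Goldberg and Martin~\cite{CGM} proved that counting is easy with one attribute, and that with three attributes approximate counting is as hard as in general markets. This left the case of two attributes open. Cheng and Rosenbaum~\cite{CR} proved universality for six attributes, and for two lists on one side when the other side has arbitrarily many. To our knowledge, these are the strongest earlier results.

\subsection{Our contributions}

\begin{question}\label{q:main}
How many attributes, and how many lists on each side, are needed for universality and for hardness of counting?
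\end{question}

We answer Question~\ref{q:main} exactly. The threshold is two attributes, or three lists against two. Table~\ref{tab:summary} gives the full classification.

Our starting point is an idea from the work of Gangam, Mai, Raju and Vazirani~\cite{GMRV} on robust stable matchings. Shifting one entry up in one agent's list cuts out a sublattice of the stable matchings. This sublattice is described by adding edges to the rotation poset, and several changes are described by the union of their edge sets. We use this as a method of construction. We build an instance whose rotations are pairwise incomparable, and then install each cover relation of the target poset by two upward shifts.

Shared lists make this delicate. A shift changes the preferences of everyone who uses the list, and changes by many agents on both sides can destroy the sublattice property~\cite{GMRV}. Moreover, agents cannot place their intended partners at the top of their lists, so unintended stable matchings must be excluded. We stretch every rotation into a long thin cycle. The third list lets one cycle pass the others without interacting with them, and it confines the effect of the two shifts to a single worker--firm pair.

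With two lists on each side, cycles cannot pass in this way. Picture the four lists as vertical lines on a cylinder. We show that every rotation winds around the cylinder, so that of two incomparable rotations one lies above the other. This relation is transitive, which bounds the dimension.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\small
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Model} & \textbf{Rotation posets} & \textbf{Exact counting} & \textbf{Approximation}\\
\hline
$(1,k)$-list & empty (folklore) & trivial & --\\
$(2,2)$-list & dimension $\le2$ [Thm.~\ref{thm:dim}] & FP [Cor.~\ref{cor:easy}] & --\\
$(3,2)$-list and above & all [Thm.~\ref{thm:lists}] & \#P-complete & \#BIS [Cor.~\ref{cor:hard}]\\
\hline
$1$-attribute & not all~\cite{CGM} & FP~\cite{CGM} & --\\
$2$-attribute and above & all [Thm.~\ref{thm:attr}] & \#P-complete & \#BIS [Cor.~\ref{cor:hard}]\\
\hline
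$1$-Euclidean & not all [Thm.~\ref{thm:line}] & \#P-complete [Thm.~\ref{thm:linehard}] & open\\
$2$-Euclidean and above & all [Thm.~\ref{thm:attr}] & \#P-complete & \#BIS~\cite{CGM}\\
\hline
\end{tabular}
\caption{The classification. An entry ``\#BIS'' means equivalence to \#BIS under approximation-preserving reductions. The list results are symmetric in the two sides.}
\label{tab:summary}
\end{table}

\section{Related Work}

Blair~\cite{Blair} proved that every finite distributive lattice is a lattice of stable matchings. Irving and Leather~\cite{IL} introduced the rotation poset and proved that counting is \#P-complete, and Gusfield et al.~\cite{GILS} gave small realizations. Forcing one rotation to precede another through a potential blocking pair is standard in this theory~\cite{GI}. The effect of upward shifts on the lattice was first analyzed by Mai and Vazirani~\cite{MV} and is developed further in~\cite{GMRV}.

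For restricted preferences, Bhatnagar et al.~\cite{BGR} showed that the natural random walk on the lattice can mix slowly with two attributes, and also with a constant number of lists. This rules out one algorithm but does not determine the complexity of sampling. The hardness result of Chebolu et al.~\cite{CGM} extends to Euclidean preferences in the plane. Cheng and Rosenbaum~\cite{CR} also treated short lists and lists of bounded range. Master lists are studied by Irving, Manlove and Scott~\cite{IMS}, and the time needed to find and verify stable matchings in succinct models by K\"unnemann et al.~\cite{KMPS}.

Three further ideas are borrowed. The noncrossing arrangement of our cycles is modeled on track layouts of graphs~\cite{DPW}. Lemma~\ref{lem:wind} adapts the usual uniqueness argument, which finds two agents who rank each other first; see Eeckhout~\cite{Eeck}. Finally, it is known that the closed sets of a two-dimensional poset can be counted efficiently~\cite{Steiner}.

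\section{Model and Preliminaries}

\subsection{Stable matchings and restricted preferences}

An instance has $n$ workers and $n$ firms, each with a strict and complete ranking of the other side. A perfect matching is \emph{stable} if no worker and firm prefer each other to their partners. We write $\mathcal M_A$ for the set of stable matchings of an instance $A$.

In a \emph{$(k_1,k_2)$-list} instance, the workers use at most $k_1$ distinct lists and the firms at most $k_2$. In the other two models, each agent $a$ has a position $z_a\in\mathbb Q^k$ and a preference vector $v_a\in\mathbb Q^k$. In a \emph{$k$-attribute} instance, $a$ ranks the agents $b$ of the other side by decreasing $\langle v_a,z_b\rangle$. In a \emph{$k$-Euclidean} instance, it ranks them by increasing $\|v_a-z_b\|$. Every $1$-attribute instance is a $(2,2)$-list instance.

\subsection{Preference cycles and rotations}

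\begin{definition}
A \emph{preference cycle} is a directed cycle of length at least four, alternating between workers and firms, in which every agent prefers its successor to its predecessor. Relative to the cycle, an agent $a$ on it \emph{accepts} an agent $b$ if it ranks $b$ at least as high as its predecessor, and \emph{admires} $b$ if it ranks $b$ strictly above its successor. A worker and a firm are \emph{compatible} if they accept each other.
\end{definition}

A \emph{rotation exposed} in a stable matching $M$ is a cyclic sequence of pairs $w_if_i\in M$ such that $f_{i+1}$ is the first firm below $f_i$ on the list of $w_i$ that prefers $w_i$ to its partner. \emph{Eliminating} the rotation $\rho$ matches each $w_i$ to $f_{i+1}$ and gives a stable matching $M/\rho$. We regard $\rho$ as the preference cycle with edges $w_i\to f_i\to w_{i-1}$. Workers hold their successors before the elimination, and firms hold theirs afterwards.

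\subsection{The rotation poset and its sublattices}

A subset of a poset is \emph{closed} if it contains everything below each of its elements. We use the following facts.

\begin{theorem}[\cite{IL,GI}]\label{thm:GI}
\leavevmode
\begin{enumerate}
\item The worker-optimal stable matching gives each firm its worst stable partner, and symmetrically. Every stable matching other than the firm-optimal one exposes a rotation.
\item The rotations form a poset $(\Pi,\prec)$, computable in polynomial time. Rotations that share an agent are comparable.
\item Eliminating a closed set $S\subseteq\Pi$ from the worker-optimal matching defines a lattice isomorphism $S\mapsto M(S)$ onto the stable matchings. A rotation $\rho$ is exposed in $M(S)$ if and only if $\rho\notin S$ and $S\cup\{\rho\}$ is closed.
\end{enumerate}
\end{theorem}

An instance \emph{realizes} a poset $P$ if $\Pi\cong P$. By Birkhoff's theorem~\cite{Birk}, it suffices that its lattice is isomorphic to the lattice of closed sets of $P$. Following~\cite{GMRV}, a set of directed edges added to $\Pi$ \emph{defines} the sublattice of those closed sets that contain $u$ whenever they contain $v$, for every added edge $uv$.

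A poset has \emph{dimension at most two} if it is the intersection of two linear orders. This holds if and only if its incomparable pairs can be oriented transitively~\cite{DM}.

\subsection{Counting problems}

\#BIS is the problem of counting the independent sets of a bipartite graph. Counting the closed sets of a poset is \#P-complete~\cite{PB}, and it is equivalent to \#BIS under approximation-preserving reductions~\cite{DGGJ}. Closed sets correspond bijectively to antichains, by taking maximal elements.

\section{Results}

We begin with two lemmas that relate the rotation poset to compatible pairs. Section~\ref{sec:univ} then proves universality, Section~\ref{sec:two} treats two lists on each side, and Section~\ref{sec:line} treats the line.

Two rotations \emph{touch} if a worker of one and a firm of the other are compatible, where each accepts relative to its own rotation.

\begin{lemma}\label{lem:touch}
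In any instance:
\begin{enumerate}
\item[(a)] The only compatible pairs within a rotation are its edges.
\item[(b)] Incomparable rotations share no agent and do not touch.
\item[(c)] If $\sigma$ covers $\rho$ in $\Pi$, then they touch.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $M$ expose the rotation, and let $(w,f)$ be a compatible pair in it that is not an edge. Then $f$ prefers $w$ to its partner in $M$, so by stability $w$ ranks $f$ below its partner in $M$. But $w$ ranks $f$ above its new partner, contrary to the definition of a rotation.

(b) Incomparable rotations $\rho,\sigma$ share no agent by Theorem~\ref{thm:GI}. Both are exposed in $M=M(S)$, where $S$ consists of the rotations strictly below $\rho$ or $\sigma$. In $M/\rho$, the workers of $\rho$ and the firms of $\sigma$ hold their predecessors. A compatible pair among them would block $M/\rho$. The other case is symmetric.

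(c) Let $S$ consist of the rotations strictly below $\sigma$, other than $\rho$. It is closed; put $M=M(S)$. Then $\sigma$ is exposed in $M/\rho$ but not in $M$. If the rotations share an agent, its pair in $M/\rho$ is an edge of both, so they touch. Otherwise, the pairs $w_if_i$ of $\sigma$ belong to $M$. As $\sigma$ is not exposed there, some $w_i$ ranks strictly between $f_i$ and $f_{i+1}$ a firm $f$ that prefers $w_i$ to its partner in $M$. This preference fails in $M/\rho$, so $f$ belongs to $\rho$, and $(w_i,f)$ is compatible.
\end{proof}

Next, suppose that all agents are partitioned into preference cycles. A \emph{link} is a compatible pair that is not a cycle edge. For an agent $b$ with successor $a$, let $b^+$ be the admirer of $a$ that $a$ ranks highest. It is undefined if $a$ has no admirer.

\begin{lemma}\label{lem:realize}
Let $P$ be a poset, and let the agents be partitioned into preference cycles $C_x$, $x\in P$. Suppose that:
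\begin{enumerate}
\item[(i)] every link joins a firm of some $C_u$ to a worker of some $C_v$ with $u\prec v$, and neither of the two admires the other;
\item[(ii)] there is such a link whenever $v$ covers $u$; and
\item[(iii)] the map $b\mapsto b^+$ has no cycle.
\end{enumerate}
For $S\subseteq P$, let $M_S$ give the firms of $C_x$ their successors if $x\in S$, and the workers of $C_x$ their successors otherwise. Then the stable matchings are exactly the $M_S$ with $S$ closed. In particular, the instance realizes $P$.
\end{lemma}

\begin{proof}
A pair that blocks $M_S$ is compatible. It is not a cycle edge, since one end of such an edge is the predecessor of the other. By (i), a link blocks exactly when both its ends hold their predecessors, that is, when $v\in S$ and $u\notin S$. With (ii), $M_S$ is stable if and only if $S$ is closed.

By (i), no agent accepts any of its admirers. In $M_P$, a firm prefers a worker to its partner exactly when it admires that worker. A rotation exposed in $M_P$ would therefore satisfy $f_{i+1}=f_i^+$ for all $i$, contradicting (iii). So $M_P$ is firm-optimal. Exchanging the sides shows that $M_\emptyset$ is worker-optimal.

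Thus, in any stable matching, every agent does at least as well as its predecessor, and only cycle edges and links are used. Suppose that a link is used, and take a maximal $v$ such that $C_v$ meets a used link. Then some worker of $C_v$ is matched outside $C_v$, while all its firms are matched inside. This is impossible, as $C_v$ has equally many workers and firms. Hence every stable matching is some $M_S$.
\end{proof}

\subsection{Three Lists or Two Attributes Realize Every Poset}\label{sec:univ}

\begin{theorem}\label{thm:lists}
Given a poset $P$ with $p$ elements and $q$ cover relations, one can construct in polynomial time a $(3,2)$-list instance with $n=p(4q+6)$ that realizes $P$.
\end{theorem}

Number the cover relations $u_j\prec v_j$, $1\le j\le q$. We first construct an instance $A$ without links, and then shift entries to obtain an instance $B$ with one link for each $j$.

\subsubsection{The base instance}

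\textbf{Agents.} Put $N=4q+6$. For $x\in P$ and $0\le r\le N$, create agents $L_r^x$ and $R_r^x$ in \emph{layer} $r$, with the identifications $L_0^x=R_0^x$ and $L_N^x=R_N^x$. Even layers contain firms and odd layers contain workers. The cycle $C_x$ is
\[
R_0^x\to R_1^x\to\cdots\to R_N^x=L_N^x\to L_{N-1}^x\to\cdots\to L_0^x=R_0^x .
\]
The \emph{neighbors} of an agent are its successor and predecessor.

\textbf{The layer order.} Each layer has a linear order $<_r$ on $P$. The order $<_0$ is arbitrary. If $r=4j+2$ with $1\le j\le q$, obtain $<_r$ from $<_{r-1}$ by moving $u_j$ to the place immediately after $v_j$. For all other $r\geq1$, let $<_r$ equal $<_{r-1}$. The \emph{layer order} sorts all agents first by layer, then by $<_r$ within layer $r$, and finally puts $L_r^x$ before $R_r^x$.

\textbf{Lists.} The firms use lists $F_0,F_2$ and the workers use $W_1,W_1',W_3$. An agent in layer $r$ uses a list with subscript $r\bmod4$. The list $W_1'$ is used by
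\[
R_1^x\quad(x\in P)\qquad\text{and}\qquad L_{4j+1}^{u_j},\ R_{4j+1}^{u_j}\quad(1\le j\le q).
\]
All other workers in layers $r\equiv1\pmod4$ use $W_1$.

To write a list from best to worst, go through its users in layer order. For each user, write its successor and then its predecessor. The two neighbors of an agent use different lists, unless the agent is some $L_N^x$. So the only repetitions have the form $L_{N-2}^x,L_N^x,L_N^x,R_{N-2}^x$, and there we keep one copy. This gives the \emph{main part} of the list. The remaining agents follow in any order and form its \emph{tail}. Nothing below depends on the order of the tails.

This defines $A$. Each $C_x$ is a preference cycle, and the neighbors of each agent are consecutive on its list. Hence the following holds in $A$.

\begin{quote}
$(*)$ Let $a$ not be a neighbor of $c$. Then $c$ accepts $a$ if and only if $c$ admires $a$. This happens exactly when some neighbor of $a$ uses the same list as $c$ and comes before $c$ in layer order.
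\end{quote}

\begin{lemma}\label{lem:base}
The instance $A$ has no links.
\end{lemma}

\begin{proof}
Suppose that $(a,b)$ is a link. By $(*)$, there are cycle edges $ab'$ and $a'b$ such that $a'$ uses the list of $a$ and comes before $a$, and $b'$ uses the list of $b$ and comes before $b$.

Write $\ell(\cdot)$ for the layer. The numbers $\ell(a)-\ell(b')$ and $\ell(a')-\ell(b)$ lie in $\{-1,1\}$ and are congruent modulo $4$, so they are equal. Therefore
\[
0\le\ell(a)-\ell(a')=\ell(b')-\ell(b)\le0 .
\]
The two edges thus join the same two layers, and their ends appear there in opposite orders. This cannot happen within one cycle. For different cycles it requires that the layers are $4j+1$ and $4j+2$ for some $1\le j\le q$, and that exactly one of the cycles is $C_{u_j}$. But then the two workers use different lists, a contradiction.
\end{proof}

\subsubsection{Adding edges by upward shifts}

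Fix $j$, and write $u=u_j$, $v=v_j$ and $s=4j+2$. In each of the layers $s$ and $s+1$, the agent $L^u$ immediately follows $R^v$. These agents contribute four consecutive entries to $F_2$ and four to $W_3$. We shift one entry up in each group:
\[
\begin{array}{llcl}
F_2: & R_{s+1}^v,\ R_{s-1}^v,\ \underline{L_{s-1}^u},\ L_{s+1}^u
&\longmapsto& \underline{L_{s-1}^u},\ R_{s+1}^v,\ R_{s-1}^v,\ L_{s+1}^u,\\[6pt]
W_3: & R_{s+2}^v,\ R_s^v,\ \underline{L_s^u},\ L_{s+2}^u
&\longmapsto& R_{s+2}^v,\ \underline{L_s^u},\ R_s^v,\ L_{s+2}^u.
\end{array}
\]
The groups for different $j$ are disjoint. Let $B$ be the instance obtained by making all these shifts. Each $C_x$ remains a preference cycle.

\begin{lemma}\label{lem:shift}
The links of $B$ are exactly the pairs $(R_{4j+3}^{v_j},L_{4j+2}^{u_j})$, and neither end of a link admires the other. The only admirations that hold in $B$ but not in $A$ are those of $R_{4j+2}^{v_j}$ for $L_{4j+1}^{u_j}$.
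\end{lemma}

\begin{proof}
Reordering a group changes whom an agent accepts or admires only if its own neighbors lie in that group. This leaves four agents for each $j$.
\begin{itemize}
\item $R_{s+1}^v$ now accepts $L_s^u$, without admiring it.
\item $L_s^u$ accepts the same workers as before, among them $R_{s+1}^v$. It no longer admires $R_{s+1}^v$ or $R_{s-1}^v$.
\item $L_{s+1}^u$ accepts the same firms as before. It no longer admires $R_s^v$.
\item $R_s^v$ now accepts and admires $L_{s-1}^u$.
\end{itemize}
The first two items give the stated link. The last item gives none. Indeed, $L_{s-1}^u$ uses $W_1'$, whereas the neighbors of $R_s^v$ use $W_1$ and $W_3$, so $R_s^v$ is in the tail of $W_1'$. By Lemma~\ref{lem:base}, there are no other links.
\end{proof}

\subsubsection{Excluding other stable matchings}

\begin{lemma}\label{lem:acyclic}
In both $A$ and $B$, the map $b\mapsto b^+$ has no cycle.
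\end{lemma}

\begin{proof}
Modify the layer order by moving each $L_0^x$ to just before $L_2^x$, and each $L_N^x$ to just before $L_{N-2}^x$. We show that $b^+$, when defined, comes after $b$ in the modified order. Let $a\in C_x$ be the successor of $b$.

\textbf{Case 1: $a=L_r^x$ with $2\le r\le N-2$.} Here $b=L_{r+1}^x$. The agent $R_{r+1}^x$ admires $a$ by $(*)$, and the shifts preserve this. In $A$, it directly follows $b$ on the list of $a$. The same is true in $B$ unless $a=L_{4j+2}^{v_j}$, in which case $L_{4j+1}^{u_j}$ stands between them. That worker has $a$ in its tail, so it is not an admirer. By Lemmas~\ref{lem:base} and~\ref{lem:shift}, $a$ ranks all its admirers below $b$. Hence $b^+=R_{r+1}^x$, which comes after $b$.

In the remaining cases, $a$ gains no admirer in $B$, by Lemma~\ref{lem:shift}. So by $(*)$, every admirer $c$ of $a$ comes, in layer order, after a neighbor of $a$ that uses the list of $c$. Note that $c$ is not itself a neighbor of $a$.

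\textbf{Case 2: $a=R_r^x$ with $r$ even.} If $r<N$, then $b$ is the earlier neighbor of $a$. If $r=N$, then $b$ directly follows the other neighbor. Either way $c$ comes after $b$, and the order of the workers was not modified.

\textbf{Case 3: $a=R_r^x$ with $r$ odd and $3\le r\le N-3$.} Again $b$ is the earlier neighbor, so $c$ follows $b$ in layer order. As $b$ lies in one of the layers $2,\dots,N-4$, the modification preserves this.

\textbf{Case 4: $a$ lies in layer $1$ or $N-1$.} Let $r=2$ or $r=N-2$, respectively. Then $c$ is $R_r^x$, or lies in a later cycle in a layer adjacent to $a$, or lies beyond both of these layers. We have ${<_0}={<_2}$ and ${<_{N-2}}={<_N}$. So in the modified order $c$ follows both neighbors of $a$, and in particular $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lists}]
Each cycle has $N$ workers and $N$ firms. Lemmas~\ref{lem:shift} and~\ref{lem:acyclic} verify the hypotheses of Lemma~\ref{lem:realize} for $B$.
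\end{proof}

The same lemma shows that $A$ realizes an antichain of size $p$. Thus $\mathcal M_B=\mathcal M_A\cap\mathcal M_B$ is the sublattice defined by the edges $u_jv_j$. In the terminology of~\cite{GMRV}, every stable matching of $B$ is robust for the pair $(A,B)$.

\subsubsection{From lists to attributes}

Three arbitrary lists need not come from two attributes. Ours do, because each firm lies in the main part of at most two of them and the tails are free.

\begin{theorem}\label{thm:attr}
The instance in Theorem~\ref{thm:lists} can be chosen to be both $2$-attribute and $2$-Euclidean. Its vectors can be computed in polynomial time.
\end{theorem}

\begin{proof}
Place each worker at $(-i,-i')$, where $i$ and $i'$ are its ranks on $F_0$ and $F_2$. Give the users of these two lists the preference vectors $(1,0)$ and $(0,1)$.

Give the users of $W_1,W_1',W_3$ the vectors $(1,0),(0,1),(-1,-1)$. A firm can then be given any three scores that sum to zero. If it has rank $i$ in the main part of a list, give it the score $2(n+1-i)$ for that list. This prescribes one or two positive even scores. Choose the remaining scores to be negative integers that make the sum zero. Each main part now appears in the right order, above its tail. To break ties in the tails, move the $m$-th firm by $\frac{m}{4n}(1,1)$.

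For the Euclidean model, keep the positions and replace each preference vector $v$ by $\lambda v$. We have
\[
\|\lambda v-z\|^2=\lambda^2\|v\|^2-2\lambda\langle v,z\rangle+\|z\|^2 .
\]
Scores on a list differ by at least $1/(4n)$, and $\|z\|^2=O(n^2)$. So a sufficiently large $\lambda=O(n^3)$ gives the same lists.
\end{proof}

\begin{corollary}\label{cor:hard}
Counting stable matchings is \#P-complete, and equivalent to \#BIS under approximation-preserving reductions, in the $k$-attribute and $k$-Euclidean models for $k\ge2$, and in the $(k_1,k_2)$-list model when $\min(k_1,k_2)\ge2$ and $\max(k_1,k_2)\ge3$.
\end{corollary}

\begin{proof}
Theorems~\ref{thm:lists} and~\ref{thm:attr} reduce counting closed sets to these problems and preserve the count. Theorem~\ref{thm:GI} gives the reverse reduction. Exchanging the two sides only reverses the lattice.
\end{proof}

\subsection{Two Lists on Each Side}\label{sec:two}

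We now show that the third list is necessary.

\begin{theorem}\label{thm:dim}
The rotation poset of a $(2,2)$-list instance has dimension at most two.
\end{theorem}

Give each agent a \emph{type} in $\mathbb Z_4$ according to its list: $0$ or $2$ for firms, and $1$ or $3$ for workers. The \emph{class} of a worker--firm pair is the set of its two types. There are four classes, each of the form $\{i,i+1\}$.

\subsubsection{The winding number of a rotation}

For a directed edge $e$ of a rotation $\sigma$, let $\sgn(e)\in\{1,-1\}$ be the change of type along $e$, modulo $4$. The types along $\sigma$ trace a closed walk on a $4$-cycle. The sum of $\sgn(e)$ over the edges of $\sigma$ in one class is therefore the same for all four classes. Call it $\omega(\sigma)$.

\begin{lemma}\label{lem:wind}
For every rotation $\sigma$, we have $\omega(\sigma)\ne0$.
\end{lemma}

\begin{proof}
Suppose that $\omega(\sigma)=0$. Then we can give the agents of $\sigma$ integer heights, congruent to their types modulo $4$, that change by $\sgn(e)$ along each edge $e$. Agents of equal height share a list. For each height $h$ that occurs, let $y_h$ be their favorite among the agents of $\sigma$ with height $h-1$ or $h+1$.

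The favorite of the lowest height lies above it, and the favorite of the greatest height lies below it. So for some $h$, the agent $y_h$ has height $h+1$ and $y_{h+1}$ has height $h$. Each of these two agents ranks the other at least as high as its own successor. By Lemma~\ref{lem:touch}(a) they are adjacent in $\sigma$, so each is the successor of the other. This is impossible in a cycle of length at least four.
\end{proof}

\subsubsection{The two sides of a rotation}

Fix a rotation $\sigma$. Define a graph $H_\sigma$ whose vertices are the agents of the rotations incomparable with $\sigma$. Say that such an agent accepts $b$ if it does so relative to at least one of these rotations. Two vertices are adjacent if they accept each other. Agents of $\sigma$ accept relative to $\sigma$. Lemma~\ref{lem:touch}(b) gives:
\begin{quote}
$(**)$ The agents of $H_\sigma$ and of $\sigma$ are distinct, and no agent of $H_\sigma$ and agent of $\sigma$ accept each other.
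\end{quote}

Let $e=ab$ be an edge of $H_\sigma$ and $e'=a'b'$ an edge of $\sigma$ in the same class, where $a'$ has the type of $a$. Then $a$ prefers $b'$ to $b$ if and only if $b$ prefers $a'$ to $a$. Indeed, if only the first holds, then $a$ and $b'$ accept each other. If only the second holds, then $a'$ and $b$ do. Both contradict $(**)$. When the two preferences hold, we say that $e'$ is \emph{above} $e$. Define
\[
\varphi_\sigma(e)=\sum_{e'}\sgn(e'),
\]
where $e'$ ranges over the edges of $\sigma$ that are in the class of $e$ and above $e$.

\begin{lemma}\label{lem:flux}
The function $\varphi_\sigma$ is constant on the edges of each connected component of $H_\sigma$.
\end{lemma}

\begin{proof}
Consider two edges $ab$ and $ac$ of $H_\sigma$, and let $a$ have type $i$. Whether $a'b'$ is above $ab$ depends only on how the list of $b$ compares $a'$ with $a$. This settles the case in which $b$ and $c$ have the same type. So let $b$ have type $i+1$ and $c$ type $i-1$.

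Call an edge of $\sigma$ \emph{counted} if it appears in the sum for $\varphi_\sigma(ab)$ or for $\varphi_\sigma(ac)$. Let $a'$ be an agent of $\sigma$ of type $i$. We claim that both or neither of its two edges are counted. This is clear if they are in the same class. Otherwise they are $a'b'$ and $a'c'$, where $b'$ and $c'$ have the types of $b$ and $c$. By symmetry, suppose that only $a'b'$ is counted.
\begin{itemize}
\item The agent $b$ prefers $a'$ to $a$, so it accepts $a'$. By $(**)$, $a'$ does not accept $b$. Hence the list of type $i$ ranks $c'$ above $b$.
\item The agent $c'$ prefers $a$ to $a'$, so it accepts $a$. By $(**)$, $a$ does not accept $c'$. Hence the list of type $i$ ranks $b$ above $c'$.
\end{itemize}
This contradiction proves the claim.

In the difference $\varphi_\sigma(ab)-\varphi_\sigma(ac)$, a counted edge leaving $a'$ contributes $+1$ and a counted edge entering $a'$ contributes $-1$, whichever class it is in. The contributions cancel for every $a'$.
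\end{proof}

If $\rho$ is incomparable with $\sigma$, all its edges lie in one component of $H_\sigma$. Write $\varphi_\sigma(\rho)$ for the common value. By Lemma~\ref{lem:wind}, every rotation $\rho$ has an edge in class $\{0,1\}$. Let $t(\rho)$ be the best, that is smallest, rank of a firm in such an edge, on the list of type $1$. Incomparable rotations have different values of $t$, since they share no firm.

\begin{lemma}\label{lem:side}
If $\rho$ and $\sigma$ are incomparable, then $\varphi_\sigma(\rho)=0$ if and only if $t(\rho)<t(\sigma)$.
\end{lemma}

\begin{proof}
If $t(\rho)<t(\sigma)$, then no edge of $\sigma$ is above an edge attaining $t(\rho)$, so $\varphi_\sigma(\rho)=0$.

For the converse, sum $\sgn(e)\sgn(e')$ over all edges $e$ of $\rho$ and $e'$ of $\sigma$ in class $\{0,1\}$. In each pair exactly one edge is above the other, so
\[
\omega(\rho)\,\omega(\sigma)=\omega(\rho)\,\varphi_\sigma(\rho)+\omega(\sigma)\,\varphi_\rho(\sigma).
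\]
If $t(\sigma)<t(\rho)$, the last term vanishes by the first part. The left side is nonzero by Lemma~\ref{lem:wind}, so $\varphi_\sigma(\rho)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Write $\rho\lhd\sigma$ if the two rotations are incomparable and $t(\rho)<t(\sigma)$. This orients every incomparable pair. To prove transitivity, let $\rho\lhd\sigma\lhd\tau$. Then $t(\rho)<t(\tau)$, and we must show that $\rho$ and $\tau$ are incomparable.

Suppose not, and join them by a chain of cover relations. Every member of the chain is incomparable with $\sigma$, for otherwise one of its ends would be comparable with $\sigma$. Consecutive members touch by Lemma~\ref{lem:touch}(c), so the whole chain lies in one component of $H_\sigma$. Lemma~\ref{lem:flux} gives $\varphi_\sigma(\rho)=\varphi_\sigma(\tau)$. By Lemma~\ref{lem:side}, the first value is zero and the second is not, a contradiction.
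\end{proof}

\begin{corollary}\label{cor:easy}
The stable matchings of a $(2,2)$-list instance can be counted in polynomial time, and sampled uniformly in expected polynomial time.
\end{corollary}

\begin{proof}
The antichains of $\Pi$ are exactly the chains of $\lhd$. The number $c(\sigma)$ of chains ending in $\sigma$ satisfies $c(\sigma)=1+\sum_{\rho\lhd\sigma}c(\rho)$. The number of stable matchings is $1+\sum_\sigma c(\sigma)$. To sample, build a chain from its end, choosing each summand with probability proportional to its value.
\end{proof}

\subsection{Euclidean Preferences on a Line}\label{sec:line}

On the line, universality and hardness of counting no longer coincide.

\begin{theorem}\label{thm:line}
No $1$-Euclidean instance realizes the poset of vertices and edges of $K_5$, ordered by incidence.
\end{theorem}

\begin{proof}
For an agent $a$ of a rotation $\rho$, let $I_a$ be the closed interval centered at $v_a$ with the position of its predecessor as an endpoint. Thus $a$ accepts exactly the agents positioned in $I_a$. Let $X_\rho\subseteq\mathbb R^2$ be the union of the segments $\{z_w\}\times I_w$ and $I_f\times\{z_f\}$, over the workers $w$ and firms $f$ of $\rho$. The segments of a worker and a firm meet exactly when the two are compatible. In particular, $X_\rho$ is path-connected.

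Agents on the same side have distinct positions, since preferences are strict. By Lemma~\ref{lem:touch}, the sets $X_\rho$ and $X_\sigma$ are disjoint for incomparable rotations, and meet when one covers the other. In the stated poset every comparability is a cover relation. The intersection graph of these sets would therefore be $K_5$ with every edge subdivided once. That graph is not the intersection graph of connected unions of segments in the plane, as such a representation yields a plane drawing of $K_5$~\cite{Sinden,EET}.
\end{proof}

\begin{theorem}\label{thm:linehard}
Counting the stable matchings of a $1$-Euclidean instance is \#P-complete.
\end{theorem}

\begin{proof}
Counting the independent sets of a planar bipartite graph $G$ is \#P-complete~\cite{Vadhan}. In polynomial time, one can represent one side of $G$ by vertical segments and the other by horizontal segments, so that a vertical and a horizontal segment meet exactly when their vertices are adjacent~\cite{HNZ,FOP}. Let there be $m$ segments, with integer endpoints. Lengthen each by $1/4$ at both ends, and translate the $i$-th by $(i\eta,i\eta)$, where $\eta=1/(24m)$. This preserves the representation. On each axis, the coordinates of endpoints and trisection points of different segments now differ by at least $\eta$. Put $\delta=\eta/4$.

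Each segment receives a cycle $w\to f\to w'\to f'\to w$. For a vertical segment $\{x\}\times J$, place the workers at $x$ and $x+\delta$, and the firms at the trisection points of $J$. For a horizontal segment $J\times\{y\}$, place the firms at $y$ and $y+\delta$, and the workers at the trisection points of $J$. Let $v_a$ be the position of the successor of $a$, perturbed slightly to break ties.

Every agent ranks its successor first, so no agent admires another. The firms of a vertical segment and the workers of a horizontal segment accept only their own neighbors. The other two agents of a segment together accept exactly the agents positioned in its interval $J$. Hence every link joins a firm of a horizontal segment to a worker of a vertical one, and such a link exists exactly when the segments meet.

By Lemma~\ref{lem:realize}, the instance realizes the poset in which each horizontal segment lies below the vertical segments that it meets. The antichains of this poset are the independent sets of $G$.
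\end{proof}

Two questions are not resolved by our results.

\begin{remark}
\textbf{Open Problem.} Does every poset of dimension two arise from a $(2,2)$-list instance?
\end{remark}

\begin{remark}
\textbf{Open Problem.} Is approximate counting in the $1$-Euclidean model equivalent to \#BIS? The proof of Theorem~\ref{thm:linehard} shows that it is at least as hard as \#BIS on planar graphs.
\end{remark}

\end{document}
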